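\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Intersections of lemniscates]{Sharp bounds for the intersection of two polynomial lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

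\begin{abstract}
A polynomial lemniscate is a curve $|P(z)|=1$, where $P$ is a complex polynomial. We prove that two distinct polynomial lemniscates of degrees $n$ and $m$ have at most $nm+n+m-\gcd(n,m)$ common points, and that this number is attained for all $n$ and $m$. This settles the polynomial case of a problem that Orevkov and Pakovich solved for rational functions. More generally, we find the sharp bound for two rational functions with a common pole of prescribed orders.
\end{abstract}

\maketitle

\section{Introduction}

Equations involving both $z$ and $\ol z$ often have far fewer solutions than B\'ezout's theorem allows. The best known instances are the valence problems for harmonic, logharmonic and polyanalytic polynomials; see \cite{W}, \cite{KhSw}, \cite{LL}, \cite{LRZ} and the references there.

This paper concerns a problem of the same kind for lemniscates. The \emph{lemniscate} of a non-constant rational function $P$ is
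\[ \LL_P:=\{z\in\Chat: |P(z)|=1\}. \]
If $P$ is a polynomial of degree $n$, we call $\LL_P$ a \emph{polynomial lemniscate of degree $n$}. The points of $\LL_P\cap\LL_Q$ are the zeros of the harmonic mapping $\log|P|+i\log|Q|$. They are also the parameters at which the curve $z\mapsto(P(z),Q(z))$ meets the unit torus, and in this form they arise in the study of torsion points on curves \cite{AR}, \cite{CMZ}. Pakovich and Shparlinski \cite{PS} proved the following dichotomy with the bound $(n+m)^2$, and Orevkov and Pakovich \cite{OP} found the sharp bound.

\begin{thm}[Orevkov, Pakovich]\label{thm:OP}
Let $P$, $Q$ be rational functions of degrees $n,m\geq1$. Then $\LL_P\cap\LL_Q$ has at most $2nm$ points, unless $P=F_1\circ R$ and $Q=F_2\circ R$ for rational functions $R$, $F_1$, $F_2$ such that $F_1$ and $F_2$ map the unit circle into itself. The bound is attained for all $n$ and $m$.
\end{thm}

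The situation for polynomials is different. For $2\leq n\leq m$, the paper \cite{OP} lowers the bound to $2nm-2$ and gives examples with $nm+m+O(\gcd(n,m))$ points. These estimates differ by a factor tending to two, and as far as we know the following problem has remained open.

\begin{prob}\label{prob}
Find the largest number of common points of two distinct polynomial lemniscates of degrees $n$ and $m$.
\end{prob}

We solve it for all degrees.

\begin{thm}\label{thm:main}
Let $n,m\geq1$. Two distinct polynomial lemniscates of degrees $n$ and $m$ have at most
\[ nm+n+m-\gcd(n,m) \]
common points, and some pair has exactly this many.
\end{thm}

What separates polynomials from general rational functions here is their common pole. We say that a pair $(P,Q)$ of rational functions has \emph{type $(n,m;k,l)$} if $P$ and $Q$ have degrees $n$ and $m$, and poles of orders $k$ and $l$ at $\infty$. Throughout, $1\leq k\leq n$ and $1\leq l\leq m$. Pairs of polynomials are the pairs of type $(n,m;n,m)$. Set
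\begin{equation}\label{kappa}
\kappa=\kappa(k,l):=\sum_{j=1}^{k-1}\Big\lfloor\frac{jl}{k}\Big\rfloor=\frac{(k-1)(l-1)+\gcd(k,l)-1}{2}.
\end{equation}
The last equality follows by pairing $j$ with $k-j$. We obtain Theorem \ref{thm:main} from the next two results (see Section \ref{sec:main}).

\begin{thm}\label{thm:lower}
For every type $(n,m;k,l)$ there is a pair $(P,Q)$ of that type such that $\LL_P\cap\LL_Q$ is finite and has at least $2nm-2\kappa(k,l)$ points.
\end{thm}

\begin{thm}\label{thm:upper}
If $(P,Q)$ has type $(n,m;k,l)$ and $\LL_P\cap\LL_Q$ is finite, then it has at most $2nm-2\kappa(k,l)$ points.
\end{thm}

\begin{rem}
We may change the variable by a M\"obius transformation, and replace $P$ by $1/P$ or $Q$ by $1/Q$. So the same sharp bound holds whenever, at some point, $P$ has a zero or pole of order $k$ and $Q$ has a zero or pole of order $l$. It equals $2nm$ exactly when $\min(k,l)=1$. We do not determine the maximum when several such points are prescribed.
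\end{rem}

The proof of Theorem \ref{thm:lower}, in Section \ref{sec:lower}, is based on an idea of Lazebnik and Lundberg \cite{LL}. They post-compose an extremal polynomial for the harmonic valence problem with the M\"obius map $M_\delta(w)=(w+\delta)/(1+\delta w)$. This moves the value at $\infty$ and turns an additive equation into a multiplicative one. The existing solutions persist, and the displaced point at infinity supplies the missing one. We apply the same maps, with $\delta$ imaginary, to the additive system $\im A=\im B=0$. For polynomials, the starting pair is $z^n$, $(z-1)^m$, which is modelled on Wilmshurst's examples \cite{W}. In general it parametrizes a rational Harnack curve (compare \cite{KO}).

The proof of Theorem \ref{thm:upper}, in Section \ref{sec:upper}, is topological. Lundberg, Rosen and Zhang \cite{LRZ} recently used the Thom conjecture, proved in \cite{KM}, to bound the number of zeros of a polyanalytic polynomial, and we follow them in deriving a zero count from a genus bound. Two older devices also enter: passing to the quotient by an anti-holomorphic involution, which goes back to Arnold \cite{Arn}, and discarding double points of one sign by blowing up, as in \cite{FS}. We apply these to the knot of the singularity that the common pole creates on the curve $(P,Q)$. The genus of this knot is $\kappa$.

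\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\begin{notation}
For $0<\e<1$ and a non-constant rational function $R$, let
\[ h_\e(w):=(1-\e^2)\im w+\e(1-|w|^2),\qquad R_\e:=\frac{2\e R-i(1-\e^2)}{1+\e^2}. \]
\end{notation}

\begin{lem}\label{lem:form}
The function $R_\e$ has the same poles as $R$, with the same orders, and $1-|R_\e|^2$ is a positive multiple of $h_\e\circ R$. Moreover,
\[ \LL_{R_\e}=(M_{i\e}\circ R)^{-1}(\R\cup\{\infty\}). \]
\end{lem}

\begin{proof}
Expanding gives $1-|R_\e|^2=4\e(1+\e^2)^{-2}\,h_\e\circ R$ and $\im M_{i\e}(w)=h_\e(w)/|1+i\e w|^2$. Finally, $h_\e$ vanishes at the pole of $M_{i\e}$, and $M_{i\e}(\infty)=-i/\e$ is not real.
\end{proof}

We call a point of $\LL_P\cap\LL_Q$ \emph{transverse} if the Jacobian of $\log|P|+i\log|Q|$ does not vanish there. By the implicit function theorem, transverse points are isolated and persist under small perturbations of $P$ and $Q$.

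\begin{lem}\label{lem:level}
Let $(P,Q)$ be a pair of any type. For all but finitely many $r>0$, the set $\LL_P\cap\LL_{rQ}$ is finite and all its points are transverse.
\end{lem}

\begin{proof}
Let $E$ be the finite set consisting of the critical points of $P$ and the poles of $Q$. Then $\LL_P\setminus E$ is a smooth semialgebraic curve. The critical values of $|Q|^2$ on this curve form a semialgebraic subset of $\R$ of measure zero, hence a finite set. If $r^{-2}$ is neither one of them nor a value of $|Q|^2$ on $E$, then every point of the compact set $\LL_P\cap\LL_{rQ}$ is transverse.
\end{proof}

\begin{construction}\label{con:arcs}
Fix a type $(n,m;k,l)$, and let
\[ A(z):=\frac{z^n}{(2-z)^{n-k}},\qquad B_0(z):=\frac{(z-1)^m}{(z+1)^{m-l}}. \]
On the upper half-plane take the branch of $\log A$ that is real on $(0,2)$. Its derivative is $(kz-2n)/(z(z-2))$, so it is a Schwarz--Christoffel map. If $k=n$, it maps the half-plane conformally onto the strip $0<\im w<n\pi$. If $k<n$, the image is this strip with a slit removed; the slit lies at height $(n-k)\pi$ and runs from the image of $2n/k$ to the right.

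For $1\leq j\leq n-1$, let $\Gamma_j$ be the set in the upper half-plane where $\im\log A=j\pi$. These are disjoint open arcs. On each of them $A$ is real and injective, and $A'\neq0$. Each $\Gamma_j$ starts at $0$, and it ends
\begin{itemize}
\item at $2$, if $j<n-k$;
\item at $2n/k$, if $j=n-k$;
\item at $\infty$, with $\arg z\to\pi(j-n+k)/k$, if $j>n-k$.
\end{itemize}
Put $N_j:=m$ if $j\leq n-k$, and $N_j:=m-\lfloor(j-n+k)l/k\rfloor$ otherwise. By (\ref{kappa}),
\begin{equation}\label{sumN}
\sum_{j=1}^{n-1}N_j=(n-1)m-\kappa.
\end{equation}
\end{construction}

\begin{prop}\label{prop:marks}
There are $N_j$ successive points on $\Gamma_j$ at which $\im B_0$ is nonzero and alternates in sign.
\end{prop}

\begin{proof}
A continuous argument of $B_0$ on the upper half-plane is
\[ \beta(z):=m\arg(z-1)-(m-l)\arg(z+1), \]
with both arguments in $(0,\pi)$. At the start of $\Gamma_j$ we have $\beta\to m\pi$. At its end, $\beta\to0$ if $j\leq n-k$, and $\beta\to\pi(j-n+k)l/k$ otherwise. By the intermediate value theorem, $\beta$ visits the intervals $((m-i)\pi,(m-i+1)\pi)$, $i=1,\dots,N_j$, in this order. The claim follows, since $\im B_0=|B_0|\sin\beta$.
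\end{proof}

We call these points, and their conjugates on the reflected arcs $\Gamma_j^*:=\{\ol z:z\in\Gamma_j\}$, the \emph{marked points}.

\begin{construction}
Let $b$ be a monic polynomial of degree $m$ with $m$ distinct zeros in $(\frac12,\frac32)$. Take the zeros so close to $1$ that $\im\big(b(z)/(z+1)^{m-l}\big)$ has the same sign as $\im B_0(z)$ at every marked point. Choose $\frac12=s_0<s_1<\dots<s_m=\frac32$ so that each interval $(s_{i-1},s_i)$ contains one zero of $b$. Now set
\[ B(z):=\lambda\,\frac{b(z)}{(z+1)^{m-l}}, \]
with $\lambda>0$ so large that $|B|>1$ at $s_0,\dots,s_m$ and at $0$, $2$, $2n/k$. The pair $(A,B)$ has type $(n,m;k,l)$.
\end{construction}

\begin{prop}\label{prop:signs}
For small $\e>0$ there are $2nm-2\kappa$ pairwise disjoint compact arcs, each contained in $[\frac12,\frac32]$ or in some $\Gamma_j$ or $\Gamma_j^*$, such that $h_\e\circ B$ has opposite signs at the two ends of each arc.
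\end{prop}

\begin{proof}
On the real axis $h_\e\circ B=\e(1-B^2)$. This is positive at the zeros of $b$ and negative at $s_0,\dots,s_m$, which gives $2m$ arcs in $[\frac12,\frac32]$.

Take $\e$ so small that $h_\e\circ B$ has the sign of $\im B$ at every marked point. Since $B$ is real, exactly $N_j$ of the $2N_j$ marked points on $\Gamma_j\cup\Gamma_j^*$ are positive. Next, $h_\e\circ B$ is negative near both ends of $\Gamma_j$ and of $\Gamma_j^*$. At a finite end this holds because $B$ is real there with $|B|>1$. At an infinite end it holds because $h_\e(w)\to-\infty$ as $w\to\infty$.

Thus each positive marked point has a negative neighbor on either side, namely the next marked point or a point near the end of the arc. This gives $2N_j$ arcs in $\Gamma_j\cup\Gamma_j^*$. All the arcs found have disjoint interiors, and we shorten them slightly to make them disjoint. By (\ref{sumN}), their number is $2m+2\sum N_j=2nm-2\kappa$.
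\end{proof}

Fix such an $\e$ and put $Q:=B_\e$. It remains to perturb $A$. Let $J$ be one of the arcs in Proposition \ref{prop:signs}. On $J$ the function $A$ is real and injective with $A'\neq0$; on $[\frac12,\frac32]$ this holds because $A>0$ and $A'/A>0$. Hence $A$ maps a neighborhood of $J$ conformally onto a neighborhood of the real interval $A(J)$.

The circle $\{h_{\e'}=0\}$ passes through $\pm1$ and has center $i(1-\e'^2)/(2\e')$. As $\e'\to0$, it therefore contains a graph over $A(J)$ that converges uniformly to $A(J)$. Pulling back by $A$ and using Lemma \ref{lem:form}, we get an arc of $\LL_{A_{\e'}}$ that converges uniformly to $J$.

Put $P:=A_{\e'}$ with $\e'$ small. Then $\LL_P$ contains $2nm-2\kappa$ disjoint arcs, and $1-|Q|^2$ has opposite signs at the ends of each. This remains true when $Q$ is replaced by $rQ$ with $r$ close to $1$, so each arc meets $\LL_{rQ}$. By Lemma \ref{lem:level} we may choose $r$ so that $\LL_P\cap\LL_{rQ}$ is finite. The pair $(P,rQ)$ has type $(n,m;k,l)$, and Theorem \ref{thm:lower} is proved.

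\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

We will count the solutions of the complexified system that do \emph{not} come from points of $\LL_P\cap\LL_Q$, and show that there are at least $2\kappa$ of them. We begin with the topological input.

An \emph{algebraic knot} is the intersection of an irreducible germ of a complex curve in $\C^2$ with a small sphere $S^3$, oriented as the boundary of the ball. Its genus $g(K)$ is half the Milnor number of the germ \cite{Mil}. The first part of the next statement is the null-homologous case of \cite[Thm.~1.1]{OS}. The second part holds for all closures of positive braids \cite{Liv}, and algebraic knots are such closures.

\begin{thm}[Ozsv\'ath, Szab\'o; Livingston]\label{thm:tau}
There is an integer invariant $\tau$ of knots in $S^3$ with the following properties.
\begin{enumerate}
\item Let $W$ be a smooth compact oriented $4$-manifold with $\partial W=S^3$ and $b_1(W)=b_2^+(W)=0$. If a knot $K$ bounds a smoothly embedded connected oriented surface $\Sigma\subset W$ with $[\Sigma]=0$ in $H_2(W,\partial W)$, then $\tau(K)\leq g(\Sigma)$.
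\item If $K$ is an algebraic knot, then $\tau(K)=g(K)$.
\end{enumerate}
\end{thm}

We use it through the following standard consequence.

\begin{lem}\label{lem:disc}
Let $W$ be a smooth compact oriented $4$-manifold with the homology of a point and $\partial W=S^3$. Suppose an algebraic knot $K$ bounds an immersed disc in $W$ whose self-intersections are transverse interior double points, $c$ of which are positive. Then $c\geq g(K)$.
\end{lem}

\begin{proof}
At each positive double point, replace the two sheets by an annulus compatible with their orientations. This raises the genus by one. Blow up each negative double point, that is, take the connected sum with $\ol{\C\mathbb{P}}{}^2$ there and pass to the proper transform. The two sheets meet the exceptional sphere with opposite signs.

We obtain an embedded surface of genus $c$ in a manifold with $b_1=b_2^+=0$. Its intersection number with each exceptional sphere is zero. These spheres form a basis of the second homology, so the surface is null-homologous. Now apply Theorem \ref{thm:tau}.
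\end{proof}

\begin{notation}
Let $X:=\Chat\times\Chat$, and let $\sigma(x,y):=(1/\ol x,1/\ol y)$. This involution preserves the orientation of $X$, and its fixed set is the unit torus $\T^2$. For a pair $(P,Q)$ of type $(n,m;k,l)$ we write
\[ \gamma:=(P,Q):\Chat\to X,\qquad C:=\gamma(\Chat),\qquad o:=\gamma(\infty)=(\infty,\infty). \]
Both $C$ and $\sigma C$ are complex algebraic curves, and $\LL_P\cap\LL_Q=\gamma^{-1}(\T^2)$.
\end{notation}

\begin{definition}
The pair $(P,Q)$ is in \emph{general position} if the following hold.
\begin{enumerate}
\item[(a)] No point of $\C$ is a zero or pole of both $P$ and $Q$.
\item[(b)] In a local coordinate $t$ at $\infty$ we have $1/P=t^k$ and $1/Q=\varphi(t)$, where $\varphi(t)=b_0t^l+b_1t^{l+1}+\cdots$ with $b_0b_1\neq0$.
\item[(c)] The curves $C$ and $\sigma C$ meet only at points that are smooth on both, and they meet transversally.
\end{enumerate}
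\end{definition}

\begin{rem}\label{rem:normal}
By (a), we have $\gamma^{-1}(o)=\{\infty\}$ and $\sigma(o)=(0,0)\notin C$. By (b), if $\zeta^k=1$ and $\zeta\neq1$, then
\begin{equation}\label{orders}
\ord_{t=0}\big(\varphi(t)-\varphi(\zeta t)\big)=\begin{cases} l & \text{if }\zeta^l\neq1,\\ l+1 & \text{if }\zeta^l=1.\end{cases}
\end{equation}
In particular $\gamma$ is injective near $\infty$. So (a) and (b) imply that $\gamma$ has degree one onto $C$. It is then the normalization of $C$, and is an isomorphism over the smooth points of $C$.
\end{rem}

\begin{prop}\label{prop:generic}
Suppose $\LL_P\cap\LL_Q$ has exactly $N<\infty$ points. Then there is a pair of the same type, in general position, whose lemniscates have at least $N$ common points.
\end{prop}

\begin{proof}
At least two arcs of $\LL_P$ issue from each of the $N$ points. We take them short, so that they are disjoint apart from their initial points and $\log|Q|$ has a constant nonzero sign on each. At least $N$ of these arcs carry the same sign. Each of them meets $\LL_{rQ}$ when $r$ is close to $1$ on the appropriate side. By Lemma \ref{lem:level}, we may therefore assume that there are at least $N$ transverse points. These survive the small perturbations that follow.

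Replace $Q(z)$ by $Q(z+a)$ with $a\neq0$ small. This gives (a). Choose $t$ with $1/P=t^k$, so that $1/z=c_0t+O(t^2)$ with $c_0\neq0$. Since $Q(z+a)/Q(z)=1+la/z+O(z^{-2})$, the ratio $b_1/b_0$ changes by $-lc_0a$. This gives (b).

Finally, replace $(P,Q)$ by $(rP,sQ)$ with $r,s>0$ close to $1$. This preserves (a) and (b). It also preserves the finite set $S$ of parameters that $\gamma$ sends to singular points. We show that (c) holds for a dense set of $(r,s)$.

The curves $C$ and $\sigma C$ do not meet at a point of $\{0,\infty\}^2$, by (a). A common point with first coordinate $0$ or $\infty$ and second coordinate in $\C^*$ requires $s^2Q(z)\ol{Q(z')}=1$, where $z$ and $z'$ are finite zeros or poles of $P$. This excludes finitely many $s$. In the same way, excluding finitely many $r$ leaves only common points in $(\C^*)^2$. These correspond to the solutions of
\[ F(z,w):=\Big(P(z)\ol{P(\ol w)},\;Q(z)\ol{Q(\ol w)}\Big)=(r^{-2},s^{-2}). \]
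In logarithmic coordinates, the columns of the Jacobian matrix of the rational map $F$ are, up to sign, the velocity vectors of the two curves. The critical values of $F$, together with the values of $F$ at points where $z\in S$ or $\ol w\in S$, lie in a proper algebraic subset of $\C^2$. Such a set is nowhere dense in $\R^2$, and (c) holds whenever $(r^{-2},s^{-2})$ avoids it.
\end{proof}

From now on $(P,Q)$ is in general position, and $N$ is the number of points of $\LL_P\cap\LL_Q$. The set $C\cap\sigma C$ is invariant under $\sigma$. Let $c$ be the number of its two-point orbits.

\begin{prop}\label{prop:bezout}
We have $N+2c=2nm$.
\end{prop}

\begin{proof}
Each of $C$ and $\sigma C$ meets a generic curve $\{x=\mathrm{const}\}$ in $n$ points and a generic curve $\{y=\mathrm{const}\}$ in $m$ points. So their intersection number is $2nm$, and by (c) they have exactly $2nm$ common points. Those fixed by $\sigma$ are the points of $C\cap\T^2$. They are smooth on $C$, so there are $N$ of them.
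\end{proof}

\begin{notation}
Let $U$ be a small closed round ball about $o$ in the coordinates $(\xi,\eta)=(1/x,1/y)$. We take it so small that it is a Milnor ball for $C$, and that $\sigma U$ is disjoint from $C$ and from $U$. Then $K:=C\cap\partial U$ is an algebraic knot, and $D:=\Chat\setminus\gamma^{-1}(\operatorname{int}U)$ is a closed disc.
\end{notation}

\begin{prop}\label{prop:genus}
The genus of $K$ is $\kappa$.
\end{prop}

\begin{proof}
The germ of $C$ at $o$ has the equation $f(\xi,\eta):=\prod_{\zeta^k=1}(\eta-\varphi(\zeta t))=0$, where $\xi=t^k$. Its Milnor number is $\mu=I(f,f_\eta)-I(f,\xi)+1$, where $I$ denotes intersection multiplicity (Teissier's formula; see \cite[Ch.~6]{Wall}). Here $I(f,\xi)=k$. By (\ref{orders}),
\[ I(f,f_\eta)=\sum_{\zeta^k=1,\ \zeta\neq1}\ord_{t=0}\big(\varphi(t)-\varphi(\zeta t)\big)=(k-1)l+\gcd(k,l)-1. \]
Hence $2g(K)=\mu=(k-1)(l-1)+\gcd(k,l)-1=2\kappa$.
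\end{proof}

\begin{construction}\label{con:quotient}
Let $\pi:X\to Y:=X/\sigma$ be the quotient map. Away from $\T^2$ the involution is free, and $Y$ inherits a smooth structure and an orientation. Near $\T^2$, use the coordinates
\[ (\arg x,\ \arg y,\ u),\qquad u:=\log|x|+i\log|y|. \]
In these coordinates $\sigma$ is $u\mapsto-u$, and we take $(\arg x,\arg y,u^2)$ as coordinates on $Y$. This makes $Y$ a smooth oriented manifold. The map $\pi$ is smooth, and is an orientation-preserving local diffeomorphism off $\T^2$. At a point of $\T^2$, the kernel of $d\pi$ is the $(-1)$-eigenspace of $d\sigma$.

The space $Y$ is the union of the images of the two bidiscs $\{|x|\leq1,\ |y|\leq1\}$ and $\{|x|\leq1,\ |y|\geq1\}$. If we identify the second with the first by $y\mapsto1/\ol y$, they are glued by the identity along their whole boundaries. So $Y$ is homeomorphic to $S^4$.

Let $W$ be $Y\setminus\pi(\operatorname{int}U)$ with the orientation \emph{opposite} to that of $Y$. Then $W$ has the homology of a point, and $\pi$ identifies $\partial U$ with $\partial W$ as oriented manifolds.
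\end{construction}

\begin{prop}\label{prop:immersed}
The knot $K$ bounds an immersed disc in $W$ whose self-intersections are transverse interior double points, exactly $c$ of which are positive.
\end{prop}

\begin{proof}
Since $\gamma(D)$ avoids $\operatorname{int}U$ and $\sigma U$, the map $\pi\circ\gamma$ sends $D$ into $W$, with boundary $K$. It can fail to be an embedding in only three ways, which we examine in turn. Signs are first computed in the orientation of $Y$.

\emph{Points of $C\cap\T^2$.} Let $L$ be the tangent line of $C$ at such a point. If $v\in L$ and $d\pi(v)=0$, then $d\sigma(v)=-v$, so $v\in L\cap d\sigma(L)$. By (c), $v=0$. Thus $\pi\circ\gamma$ is an immersion there. The image point has only one preimage in $X$, and hence only one in $D$, so no double point arises.

\emph{Two-point orbits in $C\cap\sigma C$.} Suppose $\gamma(z)=\sigma\gamma(z')\notin\T^2$. By (c), this gives one transverse double point of $\pi\circ\gamma$. Lift the two sheets to a neighborhood of $\gamma(z)$. They are parametrized by $\gamma$ near $z$ and by $\sigma\circ\gamma$ near $z'$. The first map is holomorphic and the second is anti-holomorphic. So the tangent planes are complex lines, and exactly one of them has its complex orientation. The double point is therefore negative. There are $c$ such points.

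\emph{Singular points of $C$ other than $o$.} By (c) these do not lie on $\sigma C$, and in particular not on $\T^2$. Choose small disjoint balls about them, outside $U$, whose images under $\sigma$ avoid $C$ and all the balls. Inside each ball, add a small generic complex affine function of the local parameter to each branch, and cut it off near the boundary, where $C$ is embedded. The result is an immersion with transverse double points, all lying where the map is holomorphic. These double points are positive, and they remain so under $\pi$. By the choice of the balls, no other intersections are created.

The orientation of $W$ is opposite to that of $Y$, which reverses every sign. So the positive double points in $W$ are exactly the $c$ points of the second kind.
\end{proof}

Lemma \ref{lem:disc} and Propositions \ref{prop:genus} and \ref{prop:immersed} give $c\geq\kappa$. By Proposition \ref{prop:bezout},
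\[ N=2nm-2c\leq2nm-2\kappa \]
for every pair in general position. Proposition \ref{prop:generic} extends the bound to every pair with finite intersection, which proves Theorem \ref{thm:upper}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to rule out infinite intersections. The following is a known consequence of Theorem \ref{thm:OP}, and we include the short argument.

\begin{lem}\label{lem:infinite}
Let $P$, $Q$ be polynomials of degrees $n,m\geq1$. If $\LL_P\cap\LL_Q$ is infinite, then $P^m=aQ^n$ for a constant $a$ with $|a|=1$. In particular, $\LL_P=\LL_Q$.
\end{lem}

\begin{proof}
Write $P=F_1\circ R$ and $Q=F_2\circ R$ as in Theorem \ref{thm:OP}. Since $\infty$ is the only pole of $P$ and of $Q$, the only pole of $F_1$ and of $F_2$ is $p:=R(\infty)$. By reflection in the unit circle, their only zero is $1/\ol p$. So $F_1$ and $F_2$ are constant multiples of powers of one M\"obius transformation. Comparing degrees gives $P^m=aQ^n$, and evaluating at a point of $\LL_P\cap\LL_Q$ gives $|a|=1$.
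\end{proof}

Thus two distinct polynomial lemniscates have finite intersection. Apply Theorems \ref{thm:lower} and \ref{thm:upper} with $k=n$ and $l=m$. By (\ref{kappa}), the largest possible number of common points is
\[ 2nm-2\kappa(n,m)=nm+n+m-\gcd(n,m). \]
This proves Theorem \ref{thm:main} and solves Problem \ref{prob}.

We close with a consequence for the setting of Ailon and Rudnick \cite{AR}. We make no claim that this last bound is sharp.

\begin{cor}
Let $P$, $Q$ be multiplicatively independent polynomials of degrees $n,m\geq1$. Then there are at most $nm+n+m-\gcd(n,m)$ points $z$ at which $P(z)$ and $Q(z)$ are both roots of unity.
\end{cor}

\begin{proof}
All such points lie in $\LL_P\cap\LL_Q$, so Theorem \ref{thm:main} applies if $\LL_P\neq\LL_Q$. Otherwise $P^m=aQ^n$ by Lemma \ref{lem:infinite}. In that case a single such point would make $a$ a root of unity, contrary to multiplicative independence.
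\end{proof}

\end{document}
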